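# A short proof of the Bugeaud–Liao theorem on $b$-ary and $\beta$-expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an integer $b\ge2$ and $u\in[0,1]$. Bugeaud and Liao proved that the real numbers whose uniform exponent of approximation in base $b$ equals $u$ form a set of Hausdorff dimension $(1-u)^2/(1+u)^2$. They also found the dimension when the asymptotic exponent is prescribed as well. We give a short, self-contained proof. The upper bound comes from one recursive inequality, and the lower bound from sequences with a prescribed set of zeros. The same two arguments give their theorems on $\beta$-transformations, on the expansion of $1$ in a varying base, and on Cantor sets.

## 1. Introduction and results

We write $\|x\|$ for the distance from $x$ to $\mathbf Z$, and $\dim$ for Hausdorff dimension. By Dirichlet's theorem, $\min_{1\le k\le X}\|k\xi\|<X^{-1}$ for all real $\xi$ and all $X\ge1$. Khintchine [7] showed that, for irrational $\xi$, no exponent larger than $1$ works for all large $X$. If the multipliers $k$ are limited to the powers of an integer, the best exponent does depend on $\xi$.

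**Definition 1.1.** The *exponents* of a sequence $(\rho_n)_{n\ge1}$ in $[0,\infty]$ are
$$
V=\limsup_{n\to\infty}\frac{\rho_n}{n},\qquad \hat V=\liminf_{N\to\infty}\frac1N\max_{1\le n\le N}\rho_n .
$$
For an integer $b\ge2$ and a real number $\xi$, the exponents of $\rho_n=-\log_b\|b^n\xi\|$ are denoted by $v_b(\xi)$ and $\hat v_b(\xi)$.

Thus $\hat v_b(\xi)$ is the supremum of the $u$ such that $\min_{n\le N}\|b^n\xi\|<b^{-uN}$ for all large $N$. Admitting rational $\xi$ affects none of the statements below.

The exponent $v_b$ is due to Amou and Bugeaud [1], and a theorem of Borosh and Fraenkel [3] gives $\dim\{v_b\ge v\}=1/(1+v)$. Bugeaud and Liao [4] introduced $\hat v_b$. All the theorems stated in this paper are theirs, and we keep their numbering.

**Theorem 1.1.** *For every integer $b\ge 2$ and every $u\in[0,1]$,*
$$
\dim\{\xi\in\mathbf R:\hat v_b(\xi)\ge u\}=\dim\{\xi\in\mathbf R:\hat v_b(\xi)=u\}=\Bigl(\frac{1-u}{1+u}\Bigr)^2 .
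$$

Their main result describes the two exponents jointly.

**Theorem 1.2.** *Let $b\ge2$ be an integer, $0<u<1$ and $v>0$. If $v<u/(1-u)$, no $\xi$ satisfies both $\hat v_b(\xi)\ge u$ and $v_b(\xi)=v$. If $v\ge u/(1-u)$, then*
$$
\dim\{\xi\in\mathbf R:\hat v_b(\xi)=u,\ v_b(\xi)=v\}=D(u,v):=\frac1{1+v}\Bigl(1-\frac{uv}{v-u}\Bigr).
$$
*The set $\{\xi\in\mathbf R:\hat v_b(\xi)=1\}$ has dimension $0$.*

In terms of the parameter $\theta=v/u$ used in [4],
$$
D(u,v)=\frac{\theta-1-v}{(1+v)(\theta-1)}. \tag{1.1}
$$

We now turn to real bases.

**Definition 1.3.** For $\beta>1$ and $x\in[0,1]$, put $T_\beta x=\beta x-\lfloor\beta x\rfloor$. The exponents of $\rho_n=-\log_\beta T_\beta^nx$ are denoted by $v_\beta(x)$ and $\hat v_\beta(x)$.

Shen and Wang [11] proved that $\dim\{v_\beta\ge v\}=1/(1+v)$. The two theorems above also carry over.

**Theorems 1.4 and 1.5.** *For every real $\beta>1$, Theorems 1.2 and 1.1 hold for the functions $v_\beta$ and $\hat v_\beta$ on $[0,1]$.*

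One may instead fix the point $1$ and vary the base, as Persson and Schmeling [9] did for the asymptotic exponent.

**Theorem 1.6.** *Theorems 1.1 and 1.2 hold for the functions $\beta\mapsto v_\beta(1)$ and $\beta\mapsto\hat v_\beta(1)$ on $(1,\infty)$.*

For the upper bounds, Bugeaud and Liao extract the sequence of blocks of zeros (or of digits $b-1$) of record length. They estimate the number and total length of these blocks and count their possible positions. For the lower bounds, they insert marker digits to break unwanted blocks, and compute the local dimension of a measure case by case. Real bases require Parry's criterion and approximation by subshifts of finite type. Their results have been extended in several directions [12–17]. The later proofs known to us keep this plan; see [13, Section 3] for the upper bound and [17, Section 3.2] for the lower bound.

Our proof differs in three ways.

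1. We cut a word only once, just before a long block of zeros. The left piece is a word of the same kind. This gives the inequality (2.3), from which both the upper bound and the emptiness statement follow.
2. For the lower bound we use a large alphabet and forbid the letter $0$ at the free positions. Unwanted blocks cannot occur, so there are no markers, and the measure is a plain product.
3. In an integer base we use nearest-integer digits, so that only blocks of zeros matter. All the theorems then follow from the same two propositions, without Parry's theory.

We retain from [4] the observation that a long block cannot start early, the choice of covering scale, the optimization over $v$, and the placing of zeros between $\theta^k$ and $(1+v)\theta^k$. The measure estimate in Proposition 2.2 is the standard one for sets defined by digit restrictions [2, Chapter 1], and passing to a self-similar subsystem of an iterate is a familiar device. No result of [4] is used.

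Section 2 contains the whole proof of Theorems 1.1 and 1.2. Section 3 proves the few facts on $\beta$-expansions needed in Sections 4 and 5. Section 6 treats Cantor sets. We write $\#$ for cardinality and $|\cdot|$ for the Lebesgue measure of a set.

## 2. Proof of Theorems 1.1 and 1.2

A bounded perturbation of $(\rho_n)$ does not change its exponents. All our sequences satisfy $\rho_{n+1}\ge\rho_n-1$. For such a sequence we have $\hat V\le V$ and, for every integer $L\ge1$,
$$
(\rho_n)_{n\ge1}\ \text{ and }\ (\rho_{Lm}/L)_{m\ge1}\ \text{ have the same exponents}, \tag{2.1}
$$
because $\rho_n\le\rho_{Lm}+L$ for $m=\lceil n/L\rceil$.

Given a sequence of digits $a_1a_2\ldots$ and $n\ge0$, let $r_n\in[0,\infty]$ be the number of zeros with which $a_{n+1}a_{n+2}\ldots$ begins. By the *exponents of the digit sequence* we mean those of $(r_n)$.

### 2.1. Upper bound

**Proposition 2.1.** *Attach to each point $x$ of a set $X\subset\mathbf R$ a sequence of digits, with exponents $V(x)$ and $\hat V(x)$. Suppose that there are $C,\lambda,\gamma>1$ such that, for every $n\ge1$:*

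(A) *at most $C\lambda^n$ words of length $n$ occur in these sequences, at any position;*

(B) *two points with the same first $n$ digits are at distance at most $\gamma^{-n}$.*

*Put $\kappa=\log\lambda/\log\gamma$, and let $u,v,w$ be positive real numbers.*

(i) *We have $\dim\{V\ge v\}\le\kappa/(1+v)$.*

(ii) *If $E=\{\hat V\ge u,\ v\le V\le w\}$ is non-empty, then*
$$
u\le\frac w{1+w}\qquad\text{and}\qquad \dim E\le\frac{\kappa}{1+v}\Bigl(1-\frac{uw}{w-u}\Bigr).
$$

*Proof.* It suffices to treat the sets defined by strict inequalities: apply that case to $(u-\varepsilon,v-\varepsilon,w+\varepsilon)$ and let $\varepsilon\to0$.

We begin with (ii). The set $E$ is now the union, over the integers $M\ge1$, of the sets $E_M$ of points of $E$ such that
$$
r_n\le wn+M\quad(n\ge0),\qquad \max_{p<n}r_p\ge un\quad(n\ge M). \tag{2.2}
$$
Fix $M$ with $E_M\ne\emptyset$. Let $W_n$ be the set of words $a_1\ldots a_n$ with $a_n\ne0$ that begin the digit sequence of a point of $E_M$, and put
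$$
h=\limsup_{n\to\infty}\frac{\log_\lambda\#W_n}{n}.
$$
Points of $E_M$ have infinitely many non-zero digits, so $h\ge0$. By (A), $h\le1$.

Let $n$ be large, and take a point of $E_M$ with $a_n\neq0$. Let $p\ge 0$ be the least index with $r_p\ge un$. By (2.2), we have $0<(un-M)/w\le p<n$. By minimality, $a_p\ne0$. Since $a_n\ne0$, the zeros following $a_p$ stop before position $n$. So $a_1\ldots a_n$ consists of a word of $W_p$, then $\lceil un\rceil$ zeros, then a word of length $n-p-\lceil un\rceil$. Hence
$$
\#W_n\le C\sum_{(un-M)/w\,\le\, p\,<\,n}\#W_p\;\lambda^{\,n-p-un}. \tag{2.3}
$$
Each term is at most $\lambda^{(1-u)n-(1-h)p+o(n)}$, uniformly in $p$. Comparing growth rates gives $h\le1-u-(1-h)u/w$, that is,
$$
(1-h)\Bigl(1-\frac uw\Bigr)\ge u .
$$
As $0\le1-h\le1$, this forces $1-u/w\ge u$, which is the first assertion. It also gives $h\le1-uw/(w-u)$.

Every point of $E_M$ satisfies $r_n\ge vn$ for infinitely many $n$. Moving $n$ back to the last non-zero digit, we may also require $a_n\ne0$. So, for every $n_0$, we can cover $E_M$ by the sets of points whose digits begin with a given word of $W_n$ followed by $\lceil vn\rceil$ zeros, where $n\ge n_0$. By (B), these sets have diameter at most $\gamma^{-(1+v)n}$. The series
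$$
\sum_n\#W_n\,\gamma^{-s(1+v)n}
$$
converges for $s>\kappa h/(1+v)$. Thus $\dim E_M\le\kappa h/(1+v)$, and (ii) follows.

The same covering, with all the words of length $n$ in place of $W_n$, proves (i). ∎

We apply this in base $b$. By periodicity, it is enough to consider $\xi$ in $J=[-\frac12,\frac12)$. Put
$$
x_n=b^n\xi-\lfloor b^n\xi+\tfrac12\rfloor\in J,\qquad a_n=bx_{n-1}-x_n\in\mathbf Z .
$$
Then $|x_n|=\|b^n\xi\|$, and $r_n\ge r$ if and only if $b^rx_n\in J$. Hence $-\log_b\|b^n\xi\|=r_n+O(1)$, and the digit sequence $(a_n)$ has exponents $v_b(\xi)$ and $\hat v_b(\xi)$.

The first $n$ digits are constant on each of the $2b^n$ intervals
$$
\Bigl[\frac i{2b^n},\frac{i+1}{2b^n}\Bigr) \tag{2.4}
$$
that make up $J$. Since $a_{k+1}a_{k+2}\ldots$ is the digit sequence of $x_k$, condition (A) holds with $\lambda=b$. Since $\xi=\sum_{j\le n}a_jb^{-j}+x_nb^{-n}$, condition (B) holds with $\gamma=b$. So (i) and (ii) hold for $v_b$ and $\hat v_b$ on $\mathbf R$, with $\kappa=1$.

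### 2.2. Lower bound

**Proposition 2.2.** *Let $q\ge2$ be an integer, $B>1$ and $\eta>0$. Let $\pi:\{0,\ldots,q\}^{\mathbf N}\to\mathbf R$ satisfy*
$$
|\pi(c)-\pi(c')|\ge\eta B^{-n}\quad\text{whenever $c$ and $c'$ first differ at index $n$}. \tag{2.5}
$$
*Let $0<u<1$ and $v\ge u/(1-u)$. Then the image under $\pi$ of the set of digit sequences with $\hat V=u$ and $V=v$ has dimension at least $D(u,v)\log q/\log B$.*

*Proof.* Put $D=D(u,v)$ and $\theta=v/u$, so that $\theta\ge1+v$. Let
$$
G=\bigcup_{k\in\mathbf Z}\,[(1+v)\theta^k,\theta^{k+1}],\qquad P=\{\lfloor t\rfloor:t\in G,\ t\ge1\}.
$$
Let $\Omega$ be the set of sequences $c$ such that $c_j\ne0$ exactly when $j\in P$. Their blocks of zeros start just after the positions $\lfloor\theta^k\rfloor$ and have lengths $v\theta^k+O(1)$. So every $c\in\Omega$ has $V=v$ and $\hat V=v/\theta=u$.

The ratio $|G\cap[0,t]|/t$ is smallest at the right ends $t=(1+v)\theta^k$ of the gaps of $G$. By (1.1), its value there is
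$$
\frac{1}{(1+v)\theta^k}\sum_{i<k}(\theta-1-v)\theta^i=D .
$$
Consequently $\#(P\cap[1,n])\ge|G\cap[1,n+1]|\ge D(n+1)-1$.

Give $\Omega\cong\{1,\ldots,q\}^P$ the uniform product measure, and put $s=D\log q/\log B$. Let $I$ be an interval with $\eta B^{-n-1}\le|I|<\eta B^{-n}$, where $n\ge1$. By (2.5), the sequences mapped into $I$ share their first $n$ terms. So they lie in a cylinder of measure at most
$$
q^{\,1-D(n+1)}\le q\,(|I|/\eta)^s .
$$
Every covering of $\pi(\Omega)$ by short intervals $I_i$ therefore satisfies $\sum|I_i|^s\ge\eta^s/q$. ∎

Here is our main example of a map $\pi$. Let $0=d_0<d_1<\cdots<d_q\le B-2$ be real numbers at mutual distance at least $1$, and put
$$
\pi(c)=\sum_{j\ge1}d_{c_j}B^{-j},\qquad y_n=\pi(c_{n+1}c_{n+2}\ldots). \tag{2.6}
$$
All the $y_n$ lie in $[0,1-\eta]$, where $\eta=1/(B-1)$. This gives (2.5). With $r_n$ computed from $c$, it also gives
$$
B^{-r_n-1}\le\|y_n\|\le y_n\le B^{-r_n}. \tag{2.7}
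$$

Take $B=b^L$ with $L\ge2$, $q=B-2$ and $d_i=i$. Then $\|b^{Ln}\pi(c)\|=\|y_n\|$. By (2.1) and (2.7), $v_b(\pi(c))$ and $\hat v_b(\pi(c))$ are the exponents of $c$. Applying Proposition 2.2 and letting $L\to\infty$, we get
$$
\dim\{\hat v_b=u,\ v_b=v\}\ge D(u,v)\qquad\text{for } 0<u<1,\quad v\ge \frac u{1-u}. \tag{2.8}
$$

### 2.3. Completion of the proofs

Proposition 2.1(ii) with $w=v$, together with (2.8), gives the first two assertions of Theorem 1.2.

Let $0<u\le1$ and $\delta>0$. By (i), the set $\{v_b=\infty\}$ has dimension $0$. The rest of $\{\hat v_b\ge u\}$ is the union of the sets $E$ of (ii) with $v=u+j\delta$ and $w=v+\delta$, for $j=0,1,\ldots$

If $u=1$, all these sets are empty, so $\{\hat v_b\ge1\}$ has dimension $0$. (The value $1$ is attained at $\pi(c)$ when $c_j\ne0$ exactly for the factorials $j$.) This completes the proof of Theorem 1.2.

If $0<u<1$, each non-empty $E$ has dimension at most $(1+\delta)D(u,w)$, and
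$$
D(u,w)=\Bigl(\frac{1-u}{1+u}\Bigr)^2-\frac{\bigl((1-u)w-2u\bigr)^2}{(1+u)^2(1+w)(w-u)} .
$$
Letting $\delta\to0$ gives the upper bound in Theorem 1.1. The lower bound is (2.8) with $v=2u/(1-u)$.

Finally, (i) shows that $\{v_b>0\}=\bigcup_k\{v_b\ge1/k\}$ has Lebesgue measure zero. This settles the case $u=0$. ∎

This subsection used only (i) and (ii) with $\kappa=1$, and (2.8). For Theorems 1.4 to 1.6, it is therefore enough to check these statements.

## 3. Classical results on $\beta$-expansions

Let $\beta>1$ and $x\in[0,1]$. Put $x_n=T_\beta^nx$. The digits of $x$ in base $\beta$ are $a_n=\lfloor\beta x_{n-1}\rfloor$, so that
$$
x=\sum_{j\le n}a_j\beta^{-j}+x_n\beta^{-n}. \tag{3.1}
$$
For $n\ge1$, we have $r_n\ge r$ if and only if $\beta^rx_n<1$. So the digit sequence has exponents $v_\beta(x)$ and $\hat v_\beta(x)$.

Directly from the definition, a sequence of non-negative integers is the digit sequence of a point of $[0,1)$ if and only if
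$$
\sum_{j\ge1}a_{n+j}\beta^{-j}<1\quad\text{for all } n\ge0. \tag{3.2}
$$
These sums are then the $x_n$.

The first $n$ digits partition $[0,1)$ into *basic intervals* of order $n$. By induction, $T_\beta^n$ maps each of them affinely, with slope $\beta^n$, onto some $[0,t)$ with $t\le1$. Indeed, its subintervals of order $n+1$ correspond to the non-empty sets $[i,i+1)\cap[0,\beta t)$, $i\in\mathbf Z$. A basic interval is *full* if $t=1$; see [5, 6] for a study of these intervals. The following count goes back to Rényi [10].

**Lemma 3.1.** *Let $N_n$ be the number of basic intervals of order $n$, and $F_n$ the number of full ones. Then*
$$
N_n\le\frac{\beta^{n+1}}{\beta-1}\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\log_\beta F_n}{n}=1.
$$

*Proof.* Inside a basic interval of order $n-1$, only the last subinterval of order $n$ can fail to be full. So $N_n\le N_{n-1}+F_n$. Comparing lengths gives $F_n\le\beta^n\le N_n$. Hence
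$$
\beta^n\le N_n\le1+F_1+\cdots+F_n\le1+\beta+\cdots+\beta^n,
$$
and both claims follow. ∎

## 4. Proof of Theorems 1.4 and 1.5

### 4.1. Upper bound

Apply Proposition 2.1 with $X=[0,1]$ and $\lambda=\gamma=\beta$. Condition (A) follows from Lemma 3.1, since the point $1$ adds at most one word of each length. Condition (B) follows from (3.1).

### 4.2. Lower bound

Take $L$ with $F_L\ge4$, and put $B=\beta^L$ and $q=F_L-2$. The full intervals of order $L$ can be written $[d_i/B,(d_i+1)/B)$, with $0=d_0<\cdots<d_{q+1}$. On the $i$-th one, $T_\beta^Lx=Bx-d_i$. As they are disjoint subsets of $[0,1)$, the $d_i$ are at mutual distance at least $1$, and $d_q\le B-2$.

Define $\pi$ by (2.6). Since $y_n=(d_{c_{n+1}}+y_{n+1})/B$ and $0\le y_{n+1}<1$, we have $T_\beta^Ly_n=y_{n+1}$. By (2.1) and (2.7), $v_\beta(\pi(c))$ and $\hat v_\beta(\pi(c))$ are the exponents of $c$. By Lemma 3.1, $\log q/\log B$ can be taken arbitrarily close to $1$. So Proposition 2.2 gives the analogue of (2.8). ∎

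## 5. Proof of Theorem 1.6

Attach to each $\beta>1$ the digits of $T_\beta1=\beta-\lfloor\beta\rfloor$ in base $\beta$. A shift of the index does not change exponents, so this sequence has exponents $v_\beta(1)$ and $\hat v_\beta(1)$.

### 5.1. Upper bound

As in [9] and [4], we compare nearby bases with a fixed one. Let $X=[\gamma,\lambda)$, with $\gamma>1$, be an interval on which $\lfloor\beta\rfloor$ is constant.

Condition (3.2) persists when the base increases. So the sequences attached to points of $X$ are digit sequences in base $\lambda$, and Lemma 3.1 gives (A). If $\beta<\beta'$ in $X$ share their first $n$ digits, then (3.1) gives
$$
\beta'-\beta\le\sum_{j\le n}a_j(\beta'^{-j}-\beta^{-j})+\beta'^{-n}\le\gamma^{-n},
$$
which is (B).

For every $\varepsilon>0$, the half-line $(1,\infty)$ is a countable union of such intervals with $\log\lambda/\log\gamma\le1+\varepsilon$. Hence (i) and (ii) hold on $(1,\infty)$ with $\kappa=1$.

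### 5.2. Lower bound

The argument in [4] works inside a given interval of bases. The theorem concerns the whole half-line, so we are free to use large bases.

Let $q\ge2$ and $b=q+2$. For $c\in\{0,\ldots,q\}^{\mathbf N}$, let $\pi(c)$ be the unique solution $\beta\ge b$ of
$$
\beta=b+\sum_{j\ge1}c_j\beta^{-j}.
$$
The sums $x_n=\sum_{j\ge1}c_{n+j}\beta^{-j}$ are at most $q/(q+1)$. So $\lfloor\beta\rfloor=b$ and, by (3.2), the sequence attached to $\beta$ is $c$.

Let $c'$ first differ from $c$ at index $n$, and define $\beta'$ and $x'_j$ accordingly. Put $\delta=|\beta-\beta'|=|x_0-x_0'|$. Then
$$
|(c_j+x_j)-(c'_j+x'_j)|=|\beta x_{j-1}-\beta'x'_{j-1}|\le(b+1)|x_{j-1}-x'_{j-1}|+\delta .
$$
By induction, the left side is at most $(b+2)^j\delta$ for $j\le n$. For $j=n$, it is at least $1/(q+1)$. Thus (2.5) holds with $B=q+4$ and $\eta=1/(q+1)$. Letting $q\to\infty$ in Proposition 2.2 gives the analogue of (2.8). ∎

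## 6. Diophantine approximation and Cantor sets

Let $b\ge3$, and let $S\subset\{0,\ldots,b-1\}$ have at least two elements, one of which is $0$ or $b-1$. Let $K$ be the set of sums $\sum_{j\ge1}s_jb^{-j}$ with all $s_j\in S$, and put $\kappa=\log\#S/\log b$. For the middle third Cantor set, the asymptotic exponent was treated by Levesley, Salp and Velani [8].

**Theorem 6.1.** *Theorems 1.1 and 1.2 hold with $\mathbf R$ replaced by $K$ and all dimensions multiplied by $\kappa$.*

*Proof.* Replacing $\xi$ by $1-\xi$ if necessary, we may assume that $0\in S$.

For the upper bound, let $X=(K+\mathbf Z)\cap J$, with the digits of Subsection 2.1. This set is invariant under multiplication by $b$ modulo $1$, and it meets at most $3(\#S)^n$ of the intervals (2.4). So Proposition 2.1 applies with $\lambda=\#S$ and $\gamma=b$.

For the lower bound, use (2.6) with $B=b^L$. Take for the $d_i$ the integers in $[0,B)$ whose $b$-ary digits all lie in $S$, except the largest one. Then $\pi$ takes its values in $K$ and preserves exponents as in Subsection 2.2. Moreover $q=(\#S)^L-2$, so $\log q/\log B\to\kappa$.

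Subsection 2.3 now applies. For $u=0$, replace Lebesgue measure by $\kappa$-dimensional Hausdorff measure. The latter is positive on $K$, because the natural probability measure on $K$ gives mass at most $3b^{-\kappa n}$ to any interval of length $b^{-n}$. ∎

## References

[1] M. Amou and Y. Bugeaud, *Exponents of Diophantine approximation and expansions in integer bases*, J. London Math. Soc. 81 (2010), 297–316.

[2] C. J. Bishop and Y. Peres, Fractals in Probability and Analysis. Cambridge University Press, 2017.

[3] I. Borosh and A. S. Fraenkel, *A generalization of Jarník's theorem on Diophantine approximations*, Indag. Math. 34 (1972), 193–201.

[4] Y. Bugeaud and L. Liao, *Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions*, Ergodic Theory Dynam. Systems 36 (2016), 1–22; arXiv:1404.1889.

[5] Y. Bugeaud and B.-W. Wang, *Distribution of full cylinders and the Diophantine properties of the orbits in $\beta$-expansions*, J. Fractal Geom. 1 (2014), 221–241.

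[6] A.-H. Fan and B.-W. Wang, *On the lengths of basic intervals in beta expansions*, Nonlinearity 25 (2012), 1329–1343.

[7] A. Ya. Khintchine, *Über eine Klasse linearer diophantischer Approximationen*, Rend. Circ. Mat. Palermo 50 (1926), 170–195.

[8] J. Levesley, C. Salp and S. L. Velani, *On a problem of K. Mahler: Diophantine approximation and Cantor sets*, Math. Ann. 338 (2007), 97–118.

[9] T. Persson and J. Schmeling, *Dyadic Diophantine approximation and Katok's horseshoe approximation*, Acta Arith. 132 (2008), 205–230.

[10] A. Rényi, *Representations for real numbers and their ergodic properties*, Acta Math. Acad. Sci. Hung. 8 (1957), 477–493.

[11] L. M. Shen and B.-W. Wang, *Shrinking target problems for beta-dynamical system*, Sci. China Math. 56 (2013), 91–104.

[12] B. Wang and B. Li, *Metric results for the eventually always hitting points and level sets in subshift with specification*, arXiv:2312.05446.

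[13] B. Wang, B. Li and R. Li, *Uniform Diophantine approximation with restricted denominators*, arXiv:2302.03923.

[14] W. Wu, *Uniform Diophantine approximation related to beta-transformations*, arXiv:2005.14538.

[15] W. Wu and L. Zheng, *Dimension theory of Diophantine approximation related to $\beta$-transformations*, arXiv:1907.13031.

[16] X. Zhang, *Hausdorff dimension of the set of eventually always hitting points on a self-conformal set*, arXiv:2311.06014.

[17] L. Zheng, *Diophantine approximation and run-length function on $\beta$-expansions*, J. Number Theory 202 (2019), 60–90; arXiv:1805.04744.
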